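\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Fila--King rates in $\R^5$]{A short proof of the Fila--King rates for the energy critical heat equation in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wei, Zhang and Zhou used inner--outer gluing to construct positive global solutions of
$\pp_t u=\Delta u+|u|^{4/3}u$ in $\R^5$ with initial tail $|x|^{-\gamma}$ and
\[
\|u(\cdot,t)\|_{L^\infty(\R^5)}\sim
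\begin{cases}
t^{-\frac{3(2-\gamma)}2}, & \frac32<\gamma<2,\\
(\ln t)^{-3}, & \gamma=2,\\
1, & \gamma>2 .
\end{cases}
\]
We give a short proof of their theorem. It controls a single remainder in the unweighted
$L^\infty$ norm, and its linear theory is one consequence of the spectral theorem. The proof also
gives a smaller error term and removes a restriction on the oscillation of the tail.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the energy critical heat equation
\begin{equation}\label{heat}
\pp_t u=\Delta u+|u|^{\frac4{n-2}}u \quad\mbox{in } \R^n\times(t_0,\infty),\qquad n\ge3 .
\end{equation}
This is the Sobolev critical case of the equation of Fujita \cite{Fujita}; see \cite{QS} for the
general theory. Its positive steady states are the translates and dilates of the Aubin--Talenti
bubble, which for $n=5$ is
\[
U(y)=15^{\frac34}(1+|y|^2)^{-\frac32}.
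\]

A global solution may stay close to a bubble whose scale drifts under the influence of the tail of
the initial value. Fila and King \cite[Conjecture 1.1]{FK} computed this drift formally for radial
threshold solutions with tail $|x|^{-\gamma}$, $\gamma>\frac{n-2}2$. For $n=5$ they predicted that
$\|u(\cdot,t)\|_{L^\infty}$ is of order $\mu_*(t)^{-3/2}$, where
\begin{equation}\label{mustar}
\mu_*(t):=
\begin{cases}
t^{2-\gamma}, & \frac32<\gamma<2,\\
\ln^2t, & \gamma=2,\\
1, & \gamma>2 .
\end{cases}
\end{equation}

Solutions with the predicted rates were constructed by del Pino, Musso and Wei \cite{DMW} for $n=3$,
$\gamma>1$, by Wei, Zhang and Zhou \cite{WZZ} for $n=4$, $\gamma>2$, by Li, Wei, Zhang and Zhou
\cite{LWZZ} for $n=5$, $\gamma>\frac32$, and by Wei and Zhou \cite{WZ} for $n=6$, $\gamma>2$.
Slower tails in dimension six are treated in \cite{Harada,HTZ}. Harada and Zhang \cite{HZ} recently
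found five-dimensional solutions whose center escapes to infinity. These constructions rest on the
gluing method of \cite{CDM,DDW}. Energy methods have led to classification results for $n\ge7$
\cite{CMR,KM} and for radial solutions with $n=6$ \cite{JK}, and to the exclusion of radial bubble
trees for $n\le5$ \cite{Kim}.

This paper gives a new proof of the main theorem of \cite{LWZZ}. The following conventions are in
force throughout.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item The constants in $\lesssim$, $\sim$, $O(\cdot)$, and those denoted by $C$, depend only on
$\gamma,D_0,D_1$ and on fixed cut-off and test functions. They do not depend on $t$, $t_0$, or the
two large numbers $K,T$ that appear in the proof.
\item The time $t_0$ is chosen last. We write $o(1)$ for a quantity that tends to $0$ as
$t_0\to\infty$ with $K,T$ fixed, uniformly in $t\ge t_0$ and in all other variables.
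\item $\la x\ra=\sqrt{1+|x|^2}$, $\la g,h\ra=\int_{\R^5}gh$, and $\|\cdot\|_p$ is the norm of
$L^p(\R^5)$.
\item $\eta$ is a fixed smooth function with $\mathbf 1_{\{|x|\le1\}}\le\eta\le\mathbf 1_{\{|x|<2\}}$.
\end{itemize}

\begin{theorem}\label{main}
Let $\gamma>\frac32$, $0<D_0\le D_1$ and $\kappa:=\min\{\gamma,3\}$, and let $t_0$ be sufficiently
large. For every measurable $\psi_0$ with
$D_0\la x\ra^{-\gamma}\le\psi_0\le D_1\la x\ra^{-\gamma}$, the equation
\begin{equation}\label{eq}
\pp_t u=\Delta u+|u|^{\frac43}u\quad\mbox{in }\R^5\times(t_0,\infty)
\end{equation}
has a positive solution of the form
\begin{equation}\label{form}
u=15^{\frac34}\mu^{-\frac32}\Big(1+\Big|\frac{x-\xi}{\mu}\Big|^2\Big)^{-\frac32}
\eta\Big(\frac{x-\xi}{\sqrt t}\Big)+O(t^{-\frac\kappa2}),
\end{equation}
where $\mu,\xi\in C^1[t_0,\infty)$ satisfy
\begin{equation}\label{rates}
\mu\sim\mu_*,\qquad |\xi|\le\frac{\mu_*}{\ln t}.
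\end{equation}
In particular,
\begin{equation}\label{norm}
\|u(\cdot,t)\|_\infty=15^{\frac34}\mu^{-\frac32}\big(1+O(\mu_*^{\frac32}t^{-\frac\kappa2})\big).
\end{equation}
The initial value satisfies
\begin{equation}\label{tail}
u(x,t_0)=(4\pi t_0)^{-\frac52}\int_{\R^5}e^{-\frac{|x-x'|^2}{4t_0}}\psi_0(x')\,dx'
\quad\mbox{for }|x|>4t_0^{\frac12},
\end{equation}
and $\lim_{|x|\to\infty}\la x\ra^\gamma u(x,t_0)=D_0$ if $D_0=D_1$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{LWZZ}. To compare the two, put $R=\ln\ln t$ and
$\tilde\gamma=\min\{\gamma,3-\}$, where $3-$ is any number slightly below $3$.
\begin{itemize}
\item In \cite{LWZZ} the error in \eqref{form} is $O(t^{-\tilde\gamma/2}R^5\ln^2R)$, and
$|\xi|\lesssim R^{-7/4}\mu_*$. Both bounds follow from those above.
\item The relative error $\mu_*^{3/2}t^{-\kappa/2}$ in \eqref{norm} equals $t^{3-2\gamma}$,
$t^{-1}\ln^3t$ or $t^{-\kappa/2}$ in the three cases of \eqref{mustar}. It is therefore at most the
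error $t^{\max\{3-2\gamma,-\tilde\gamma/2\}}\ln^4t$ of \cite{LWZZ}.
\item The hypothesis $D_1<2D_0$ of \cite{LWZZ} is not needed. As there, $\psi_0$ need not be radial.
\end{itemize}
\end{remark}

The proof in \cite{LWZZ}, which is the only earlier one known to us, splits the remainder into an
inner and an outer part and runs three nested fixed point arguments in weighted spaces. It draws on
the inner linear theory of \cite[Proposition 7.1]{CDM} and \cite[Proposition 7.2]{WZZ}, and on the
convolution estimates of \cite[Appendix A]{WZZ}. None of this is used here. Apart from textbook
facts, we quote only the kernel and the Morse index of the linearization at $U$.

We write an actual solution as a bubble of scale $\mu$ plus a remainder $v$, and we improve the
assumption $\|v\|_\infty\le Kt^{-\kappa/2}$ in two steps. First, running the \emph{free} heat flow
from $v(\cdot,t)$ for a time $s\mu^2$ reduces the constant $K$ to $C(1+Ks^{-1/2})$. Second, modulo
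seven modes, the linearized flow obeys the same bound up to a factor $\ln s$. Since
$s^{-1/2}\ln s\to0$, it is enough to look back over a time $T\mu^2$ with $T$ large and fixed. On such
a window the bubble can be frozen.

The other ingredients are known. The leading ansatz and the equation for the scale come from
\cite{FK,LWZZ}. The gain of a small factor from a separation of scales also drives the gluing method,
which Wang and Wei \cite{WW} turned into a priori estimates. Modulation combined with a topological
choice of the unstable parameters is used as in \cite{MZ,Schweyer}. Correcting the parameters by
testing against truncated kernel elements is a standard device of modulation analysis; see for
instance \cite{KM,JK}. Treating a power of the solution as a potential that is integrable in time
goes back at least to Weissler \cite{Weissler}.

Section \ref{sec-setup} sets up the bootstrap, and Sections \ref{sec-linear}--\ref{sec-sup} contain
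the estimates. The proof is completed in Sections \ref{sec-shoot} and \ref{sec-end}.

\section{Approximate solutions and the modulation system}\label{sec-setup}

\subsection*{The linearized operator}
Put $f(u)=|u|^{4/3}u$ and
\[
V=f'(U)=35\la y\ra^{-4},\qquad L=\Delta+V,\qquad
Z_j=\pp_{y_j}U\ \ (1\le j\le5),\qquad Z_6=\tfrac32U+y\cdot\nabla U .
\]
The functions $Z_1,\dots,Z_5$ are $O(\la y\ra^{-4})$, and $Z_6=O(\la y\ra^{-3})$. All six lie in
$H^2(\R^5)$, and by parity they are orthogonal in $L^2$. We use two classical facts
(\cite{Rey,BE}; see also \cite[Proposition 2.2]{CMR}).
\begin{itemize}
\item[(S1)] The solutions of $L\phi=0$ in $\dot H^1(\R^5)$ are the linear combinations of
$Z_1,\dots,Z_6$.
\item[(S2)] The self-adjoint operator $L$ on $L^2(\R^5)$ has an eigenvalue $\lambda_0>0$ with an
eigenfunction $Z_0$, $\|Z_0\|_2=1$, such that $L\le0$ on $Z_0^\perp$. The function $Z_0$ is smooth
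and decays exponentially together with its gradient.
\end{itemize}
Set $W_0=Z_0$. By linear independence we can fix $W_1,\dots,W_6\in C_c^\infty(\R^5)$, and then
$\omega_0,\dots,\omega_6\in C_c^\infty(\R^5)$, such that
\[
\la Z_i,W_j\ra=\la\omega_i,W_j\ra=\delta_{ij},\qquad 0\le i,j\le6 .
\]
Then $\Pi g:=g-\sum_{j=0}^6\la g,W_j\ra Z_j$ is a bounded projection on $L^\infty$ which annihilates
$Z_0,\dots,Z_6$.

\subsection*{The tail and the expected scale}
By scaling, for $0<k<5$ and $x_0\in\R^5$,
\begin{equation}\label{hk}
\big\|e^{s\Delta}|\cdot-x_0|^{-k}\big\|_\infty=C_ks^{-\frac k2}.
\end{equation}
Let $\Psi_0(\cdot,t)=e^{t\Delta}\psi_0>0$. Since $\psi_0\le D_1|x|^{-\kappa}$, we have
\begin{equation}\label{Psi}
\|\Psi_0(\cdot,t)\|_\infty+t^{\frac12}\|\nabla\Psi_0(\cdot,t)\|_\infty\lesssim t^{-\frac\kappa2}.
\end{equation}
Integrating only over $\{|x|\le\sqrt t\}$ gives $\Psi_0(0,t)\gtrsim t^{-\gamma/2}$ for $t\ge1$.
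Integration by parts gives $\la V,Z_6\ra=-\frac32\int U^{7/3}$. Define $\mu_0$ by
\begin{equation}\label{mu0}
\sqrt{\mu_0(t)}=\sqrt{\mu_*(t_0)}+\frac A2\int_{t_0}^t\Psi_0(0,s)\,ds,\qquad
A:=-\frac{\la V,Z_6\ra}{\|Z_6\|_2^2}>0 .
\end{equation}
If $\gamma\le2$, then $\Psi_0(0,t)\sim t^{-\gamma/2}\sim(\sqrt{\mu_*})'$. If $\gamma>2$, then
$\mu_0=1+o(1)$. Hence $\mu_0\sim\mu_*$ in all cases. The function $\mu_*$ is nondecreasing. Because
$\gamma>\frac32$, there is $\delta>0$ such that
\begin{equation}\label{small}
\mu_*\lesssim t^{\frac12-\delta},\qquad
\mu_*^{\frac32}t^{-\frac32}\le
\begin{cases}
o(1)\,t^{-\frac\kappa2}, & \gamma\le2,\\
t^{-\frac\kappa2}, & \gamma>2 .
\end{cases}
\end{equation}

\subsection*{The decomposition}
Given a solution $u$ of \eqref{eq} and $C^1$ functions $\mu>0$ and $\xi$, write
\[
y=\frac{x-\xi}{\mu},\qquad Q=\mu^{-\frac32}U(y),\qquad u=Q+v,\qquad w(y,t)=v(x,t),\qquad
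c=(c_1,\dots,c_6)=\mu^{-\frac12}(\dot\xi,\dot\mu).
\]
Then
\begin{equation}\label{v-eq}
\mu^2(\pp_tv-\Delta v)=V(y)v+\sum_{i=1}^6c_iZ_i(y)+N,\qquad
N:=\mu^2\big[f(Q+v)-f(Q)-f'(Q)v\big].
\end{equation}
By Taylor's formula, $|N|\lesssim\mu^{3/2}v^2$ when $\mu^{3/2}|v|\le1$. Passing to the variable $y$
and testing against a rapidly decaying function $\zeta(y)$, we obtain
\begin{equation}\label{test}
\mu^2\la\pp_tw,\zeta\ra=\la w,L\zeta\ra+\sum_{i=1}^6c_i\la Z_i,\zeta\ra+\la N,\zeta\ra
-\mu\big\la w,\operatorname{div}\big((\dot\xi+\dot\mu y)\zeta\big)\big\ra .
\end{equation}
We shall impose the orthogonality conditions below, and we denote the unstable mode by $a$:
\begin{equation}\label{orth}
\la w,W_j\ra=0\quad(1\le j\le6),\qquad a(t):=t^{\frac\kappa2}\la w,Z_0\ra .
\end{equation}

\subsection*{The initial values}
Let $\mu(t_0)=\mu_*(t_0)$. The free parameters are $a(t_0)\in[-1,1]$ and, when $\gamma>2$, a point
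$\xi(t_0)$ with $|\xi(t_0)|\le1/\ln t_0$. When $\gamma\le2$ we take $\xi(t_0)=0$. With $Q,\xi,y$
evaluated at $t_0$, set
\begin{equation}\label{data}
u(x,t_0)=Q\,\eta\Big(\frac{x-\xi}{\sqrt{t_0}}\Big)+\Psi_0(x,t_0)+\sum_{j=0}^6\alpha_j\omega_j(y),
\end{equation}
where the $\alpha_j$ are the unique numbers for which \eqref{orth} holds at $t_0$ with the prescribed
value $a(t_0)$. At any time,
\begin{equation}\label{cut}
0\le Q\Big(1-\eta\Big(\frac{x-\xi}{\sqrt t}\Big)\Big)\lesssim
\mu^{\frac32}\min\{t^{-\frac32},|x-\xi|^{-3}\}.
\end{equation}
Together with \eqref{Psi} and \eqref{small}, this gives
\begin{equation}\label{data-est}
\sum_{j=0}^6|\alpha_j|+\|v(\cdot,t_0)\|_\infty\lesssim t_0^{-\frac\kappa2}.
\end{equation}

The function \eqref{data} is smooth, and it is bounded together with its derivatives. Let $u$ be the
corresponding solution of \eqref{eq}. It exists as long as it stays bounded, and it depends
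continuously in $L^\infty$ on $t$ and on the parameters \cite{QS}.

The conditions $\la w,W_j\ra=0$ persist exactly when the right-hand side of \eqref{test} vanishes for
$\zeta=W_1,\dots,W_6$, that is, when
\begin{equation}\label{mod}
c_j-\mu\big\la w,\operatorname{div}\big((\dot\xi+\dot\mu y)W_j\big)\big\ra
=-\la w,LW_j\ra-\la N,W_j\ra,\qquad1\le j\le6 .
\end{equation}
This is a linear system for $c$ with matrix $I+O(\mu^{3/2}\|v\|_\infty)$. It involves $u$ only
through integrals of $u$ and $f(u)$ against test functions of $(x-\xi)/\mu$. So, while
$\mu^{3/2}\|v\|_\infty$ is small, \eqref{mod} is an ordinary differential equation for $(\xi,\mu)$
whose right-hand side is smooth in $(\xi,\mu)$ and continuous in $t$ and the parameters. We
\emph{define} $(\xi,\mu)$ as its solution. It is $C^1$ in $t$ and depends continuously on the
parameters.

\subsection*{The bootstrap assumptions}
Let $K\ge1$ be large, and consider the inequalities
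\begin{equation}\label{B}
\|v(\cdot,t)\|_\infty\le m(t):=Kt^{-\frac\kappa2},\qquad
\frac{\mu_0}2\le\mu\le2\mu_0,\qquad
|\xi|\le\frac{\mu_*}{\ln t},\qquad |a|\le1 .
\end{equation}
They hold at $t_0$. Whenever they hold, \eqref{small} and \eqref{mod} give
\begin{equation}\label{c-est}
\varepsilon:=\mu^{\frac32}m+\mu^2t^{-1}\lesssim Kt^{-\delta},\qquad
|N|\lesssim\varepsilon m,\qquad |c|\lesssim m,
\end{equation}
and \eqref{test} becomes
\begin{equation}\label{test2}
\mu^2\la\pp_tw,\zeta\ra=\la w,L\zeta\ra+\sum_{i=1}^6c_i\la Z_i,\zeta\ra
+O\Big(\varepsilon m\int_{\R^5}\big(|\zeta|+\la y\ra|\nabla\zeta|\big)dy\Big).
\end{equation}

\section{Analysis of the linearized flow}\label{sec-linear}

Since $0\le V\le35$, the semigroup $e^{sL}$ acts on $L^2$ and on $L^\infty$, with
\begin{equation}\label{crude}
|e^{sL}g|\le e^{35s}e^{s\Delta}|g| .
\end{equation}
The next lemma is all the linear theory we need.

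\begin{lemma}\label{linear}
Let $T\ge2$ and $g\in L^\infty(\R^5)$. If $\|e^{s\Delta}g\|_\infty\le1+Ks^{-1/2}$ for $0<s\le T$,
then
\[
\|\Pi e^{TL}g\|_\infty\lesssim(1+KT^{-\frac12})\ln T .
\]
\end{lemma}

\begin{proof}
Let $X=L^2\cap L^\infty$. We first show that
\begin{equation}\label{elliptic}
\|\phi\|_\infty\lesssim\|L\phi\|_X\qquad\mbox{for }\phi\in H^2\cap L^\infty\mbox{ with }\Pi\phi=\phi .
\end{equation}
The Newtonian potential $G=(-\Delta)^{-1}$ has kernel $C|y|^{-3}\in L^1+L^2$, so it is bounded from
$X$ to $L^\infty$. The operator $\mathcal K\phi=G(V\phi)$ maps the unit ball of $L^\infty$ to a
uniformly Lipschitz family that tends to zero uniformly at infinity. Hence $\mathcal K$ is compact on
$L^\infty$. If $\phi=\mathcal K\phi\in L^\infty$, then $\phi\in\dot H^1$ because $V\phi\in L^{10/7}$,
and (S1) gives $\Pi\phi=0$. Thus $I-\mathcal K$ is injective on the closed subspace $\Pi L^\infty$.
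As $\mathcal K$ is compact, $I-\mathcal K$ is bounded below there. Now \eqref{elliptic} follows from
$(I-\mathcal K)\phi=-G(L\phi)$.

Next we claim that
\begin{equation}\label{decay}
\|\Pi e^{sL}h\|_\infty\lesssim(1+s)^{-1}\|h\|_X\qquad\mbox{for }s\ge0 .
\end{equation}
For $s\le2$ this follows from \eqref{crude}. Let $s>2$. Since $\Pi e^{sL}Z_0=0$, we may assume that
$h\perp Z_0$. Then $\phi=\Pi e^{sL}h$ differs from $e^{sL}h$ by a combination of $Z_1,\dots,Z_6$, so
$L\phi=e^{L}Le^{(s-1)L}h$. By \eqref{crude}, $e^L$ is bounded from $L^2$ to $X$. By (S2) and the
spectral theorem,
\[
\|L\phi\|_X\lesssim\|Le^{(s-1)L}h\|_2\le\sup_{\lambda\ge0}\lambda e^{-(s-1)\lambda}\,\|h\|_2
\le\frac{\|h\|_2}{s-1}.
\]
With \eqref{elliptic}, this proves \eqref{decay}.

Finally, we apply \eqref{decay} in Duhamel's formula
$e^{TL}g=e^{T\Delta}g+\int_0^Te^{(T-s)L}(Ve^{s\Delta}g)\,ds$. Since $V\in X$,
\[
\|\Pi e^{TL}g\|_\infty\lesssim1+KT^{-\frac12}+\int_0^T\frac{1+Ks^{-\frac12}}{1+T-s}\,ds
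\lesssim(1+KT^{-\frac12})\ln T .\qedhere
\]
\end{proof}

\section{Estimating the heat flow of the remainder}\label{sec-free}

\begin{proposition}\label{free}
Assume \eqref{B} on $[t_0,t]$, and let $z=v-\Psi_0$. Then for every $\sigma>0$,
\[
\big\|e^{\sigma\Delta}|z(\cdot,t)|\big\|_\infty\lesssim
\big(o(1)+K\mu(t)\sigma^{-\frac12}\big)t^{-\frac\kappa2}+\mu_*(t)^{\frac32}t^{-\frac32}.
\]
\end{proposition}

\begin{proof}
We have $|f(Q+v)-f(Q)|\lesssim(Q^{4/3}+|v|^{4/3})|v|$ and $|c|\lesssim m$. Also, $V$ and the $Z_i$
are $O(|y|^{-3})$. So \eqref{v-eq} gives
\[
|\pp_tz-\Delta z|\lesssim m\mu|x-\xi|^{-3}+m^{\frac43}(|z|+\Psi_0).
\]
For $t_0\le s\le t$ put $F(s)=\|e^{(t+\sigma-s)\Delta}|z(\cdot,s)|\|_\infty$. Take absolute values in
Duhamel's formula for $z(\cdot,s)$ and apply $e^{(t+\sigma-s)\Delta}$. Using \eqref{hk} and
$e^{(t+\sigma-r)\Delta}\Psi_0(\cdot,r)=\Psi_0(\cdot,t+\sigma)\lesssim t^{-\kappa/2}$, we get
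\[
F(s)\lesssim F(t_0)+J+\int_{t_0}^sm(r)^{\frac43}\big(F(r)+t^{-\frac\kappa2}\big)dr,\qquad
J:=\int_{t_0}^t\frac{m(r)\mu(r)}{(t+\sigma-r)^{3/2}}\,dr .
\]
Since $\kappa>\frac32$, we have $\int_{t_0}^\infty m^{4/3}=o(1)$. Gronwall's inequality yields
\[
F(t)\lesssim F(t_0)+J+o(1)t^{-\frac\kappa2}.
\]

The range $r\ge t/2$ contributes $O(m(t)\mu(t)\sigma^{-1/2})$ to $J$. Since $\kappa\le3$, the range
$r\le t/2$ contributes at most
\[
CKt^{-\frac32}\int_{t_0}^tr^{-\frac\kappa2}\mu_*(r)\,dr
\le CKt^{-\frac\kappa2}\int_{t_0}^\infty r^{-\frac32}\mu_*(r)\,dr=o(1)t^{-\frac\kappa2},
\]
where the last step uses \eqref{small}.

It remains to bound $F(t_0)$. By \eqref{data}, $z(\cdot,t_0)=-Q(1-\eta)+\sum_j\alpha_j\omega_j(y)$.
By \eqref{cut} and \eqref{hk}, the first term contributes at most
\[
C\mu(t_0)^{\frac32}\min\{t_0^{-\frac32},(t+\sigma-t_0)^{-\frac32}\}
\lesssim\mu_*(t)^{\frac32}t^{-\frac32}.
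\]
The second term is $O(t_0^{-\kappa/2}|y|^{-k})$ for both $k=1$ and $k=\kappa$, so it contributes at
most
\[
Ct_0^{-\frac\kappa2}\mu(t_0)^k(t+\sigma-t_0)^{-\frac k2}.
\]
If $t\le2t_0$, the choice $k=1$ gives $O(\mu(t)\sigma^{-1/2}t^{-\kappa/2})$. If $t>2t_0$, the choice
$k=\kappa$ gives $o(1)t^{-\kappa/2}$, because $\mu(t_0)/\sqrt{t_0}=o(1)$.
\end{proof}

\section{Integrating the equations for $\mu$, $\xi$}\label{sec-par}

\begin{proposition}\label{par}
Assume \eqref{B} on $[t_0,t_1]$. Then $\mu=(1+o(1))\mu_0$ on $[t_0,t_1]$. If $\gamma\le2$, then also
$|\xi|=o(1)\mu_*/\ln t$ on $[t_0,t_1]$.
\end{proposition}

\begin{proof}
Note that $c_6=2(\sqrt\mu)'$. If $\gamma>2$, then $\int_{t_0}^\infty m=o(1)$, so \eqref{c-est} gives
$\mu=1+o(1)$, as required.

Let $\gamma\le2$, so that $\kappa=\gamma$. For $1\le j\le6$ put
\[
\rho=\ln^2t,\qquad \zeta_j=\eta(y/\rho)Z_j,\qquad I_j=\|Z_j\|_2^{-2}\la w,\zeta_j\ra .
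\]
For $1\le i,j\le 6$ we have
\[
\int_{\R^5}\big(|\zeta_j|+\la y\ra|\nabla\zeta_j|+t|\pp_t\zeta_j|\big)dy\lesssim\rho^2,\qquad
\la Z_i,\zeta_j\ra=\delta_{ij}\|Z_j\|_2^2+O(\rho^{-1}),
\]
and $\varepsilon\rho^2\le\rho^{-1}$ by \eqref{c-est}. Hence \eqref{B} and \eqref{test2} give
\begin{equation}\label{cj}
\mu^{\frac32}|I_j|\lesssim\rho^{-1},\qquad
c_j=\mu^2\dot I_j-\|Z_j\|_2^{-2}\la w,L\zeta_j\ra+O(m\rho^{-1}).
\end{equation}

Since $LZ_j=0$, the function $L\zeta_j$ is supported in $\{\rho\le|y|\le2\rho\}$. It is
$O(\rho^{-6})$ for $j\le5$ and $O(\rho^{-5})$ for $j=6$. In particular,
$\la w,L\zeta_j\ra=O(m\rho^{-1})$ for $j\le5$. For $j=6$ we bound the average over a ball by a
Gaussian average:
\[
\rho^{-5}\int_{|y|\le2\rho}|w-\Psi_0(0,t)|\,dy\lesssim
\big\|e^{\rho^2\mu^2\Delta}|z(\cdot,t)|\big\|_\infty
+(|\xi|+\rho\mu)\|\nabla\Psi_0(\cdot,t)\|_\infty=o(1)t^{-\frac\gamma2}.
\]
The last step uses Proposition \ref{free}, \eqref{Psi} and \eqref{small}. Moreover,
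$\int L\zeta_6=\int V\zeta_6=\la V,Z_6\ra+o(1)$. Therefore
\[
-\|Z_6\|_2^{-2}\la w,L\zeta_6\ra=A\Psi_0(0,t)+o(1)t^{-\frac\gamma2}.
\]

We insert these estimates into \eqref{cj}. Since $\mu|\dot\mu I_j|\lesssim m\rho^{-1}$ and
$A\Psi_0(0,t)=2(\sqrt{\mu_0})'$, we obtain
\begin{align*}
\big(2\sqrt\mu-2\sqrt{\mu_0}-\mu^2I_6\big)'&=o(1)t^{-\frac\gamma2}=o(1)(\sqrt{\mu_*})',\\
\big(\xi_j-\mu^{\frac52}I_j\big)'&=O(\mu^{\frac12}m\rho^{-1})=o(1)\Big(\frac{\mu_*}{\ln t}\Big)',
\qquad1\le j\le5 .
\end{align*}
In the second line we used $(\mu_*/\ln t)'\sim\mu_*^{1/2}t^{-\gamma/2}/\ln t$. By \eqref{cj}, the
corrections satisfy $\mu^2I_6=o(1)\sqrt{\mu_*}$ and $\mu^{5/2}I_j=o(1)\mu_*/\ln t$. Both
$\sqrt{\mu_*}$ and $\mu_*/\ln t$ are increasing, while $\mu(t_0)=\mu_0(t_0)$ and $\xi(t_0)=0$.
Integration from $t_0$ finishes the proof.
\end{proof}

\section{Estimating the remainder in $L^\infty$}\label{sec-sup}

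\begin{proposition}\label{sup}
Let $K$ be sufficiently large, and then $t_0$ sufficiently large. If \eqref{B} holds on $[t_0,t_1]$,
then $\|v(\cdot,t_1)\|_\infty\le\frac K2t_1^{-\kappa/2}$.
\end{proposition}

\begin{proof}
Let $T\ge2$, $\mu_1=\mu(t_1)$ and $\xi_1=\xi(t_1)$. Put
\[
t'=\max\{t_0,t_1-T\mu_1^2\},\qquad S=\frac{t_1-t'}{\mu_1^2}\le T,\qquad
g(y,s)=t_1^{\frac\kappa2}\,v(\xi_1+\mu_1y,\,t'+\mu_1^2s).
\]
For $t\in[t',t_1]$, \eqref{B} and \eqref{c-est} give $t=(1+o(1))t_1$ and
\[
|\mu-\mu_1|+|\xi-\xi_1|\lesssim T\mu_1^{\frac52}m(t_1)=o(1)\mu_1 .
\]
Hence replacing $(\mu,\xi)$ by $(\mu_1,\xi_1)$ in the arguments of $V$ and $Z_i$ changes these
functions by $o(1)$ in $L^\infty$. So \eqref{v-eq} and \eqref{c-est} give
\[
\pp_sg=Lg+t_1^{\frac\kappa2}\sum_{i=1}^6c_iZ_i+E\quad\mbox{for }0<s<S,\qquad
\sup_s\|E(\cdot,s)\|_\infty=o(1).
\]
Apply $\Pi$ to Duhamel's formula. The sum drops out, because $\Pi e^{sL}Z_i=\Pi Z_i=0$. By
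\eqref{crude}, $E$ contributes $o(1)$. By \eqref{orth}, $g(\cdot,S)=\Pi g(\cdot,S)+a(t_1)Z_0$.
Therefore
\begin{equation}\label{window}
t_1^{\frac\kappa2}\|v(\cdot,t_1)\|_\infty=\|g(\cdot,S)\|_\infty\le\|\Pi e^{SL}g(\cdot,0)\|_\infty+C .
\end{equation}

If $t'=t_0$, then $\|g(\cdot,0)\|_\infty\lesssim1$ by \eqref{data-est}, and the right-hand side of
\eqref{window} is $O(e^{35T})$ by \eqref{crude}. If $t'>t_0$, then $S=T$. In this case we use
Proposition \ref{free} at time $t'$ with $\sigma=s\mu_1^2$. With \eqref{Psi} and \eqref{small}, it
gives
\[
\|e^{s\Delta}g(\cdot,0)\|_\infty\lesssim1+Ks^{-\frac12}\qquad\mbox{for }s>0,
\]
so Lemma \ref{linear} applies. In both cases,
\[
t_1^{\frac\kappa2}\|v(\cdot,t_1)\|_\infty\le C_1\big(e^{35T}+KT^{-\frac12}\ln T\big)
\]
once $t_0$ is large in terms of $K$ and $T$, where $C_1$ is independent of $K$, $T$ and $t_0$. Fix
$T$ such that $C_1T^{-1/2}\ln T\le\frac14$. Then every $K\ge4C_1e^{35T}$ has the required property.
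\end{proof}

\section{Choosing the initial value}\label{sec-shoot}

Fix $K$ as in Proposition \ref{sup}.

\begin{proposition}\label{shoot}
For $t_0$ sufficiently large, the parameters in \eqref{data} can be chosen so that $u,\mu,\xi$ exist
and satisfy \eqref{B} for all $t\ge t_0$.
\end{proposition}

\begin{proof}
With $B_1$ the unit ball of $\R^5$, put
\[
P=a,\quad\mathcal D=[-1,1]\quad\mbox{if }\gamma\le2;\qquad\qquad
P=(a,\xi\ln t),\quad\mathcal D=[-1,1]\times\overline{B_1}\quad\mbox{if }\gamma>2 .
\]
The initial values \eqref{data} are parametrized continuously by $q=P(t_0)\in\mathcal D$. Let
$t^*(q)$ be the supremum of the times $t_1$ such that $u,\mu,\xi$ exist and satisfy \eqref{B} on
$[t_0,t_1]$. Suppose that $t^*(q)<\infty$ for every $q\in\mathcal D$.

Up to time $t^*$, the quantities $u$, $\dot\mu$, $\dot\xi$ and $1/\mu$ stay bounded, and the matrix
in \eqref{mod} stays close to the identity. So $u,\mu,\xi$ extend beyond $t^*$, and \eqref{B} holds
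on $[t_0,t^*]$. By Propositions \ref{par} and \ref{sup}, all the inequalities in \eqref{B} are strict
on this interval, except possibly those which say that $P\in\mathcal D$. Hence
$P(t^*)\in\pp\mathcal D$.

We claim that $P$ leaves $\mathcal D$ immediately after any time $t\le t^*$ at which
$P(t)\in\pp\mathcal D$. Indeed, \eqref{test2} with $\zeta=Z_0$ gives
\[
\mu^2\dot a=\lambda_0a+O(K\varepsilon)=\lambda_0a+o(1),
\]
so $a\dot a>0$ when $|a|=1$. If $\gamma>2$ and $|\xi|\ln t=1$, then $\kappa>2$ and \eqref{c-est} give
\[
(|\xi|\ln t)'\ge\frac1{t\ln t}-CKt^{-\frac\kappa2}\ln t>0 .
\]
This proves the claim.

Thus $P\notin\mathcal D$ at times slightly larger than $t^*(q)$, while all the inequalities in
\eqref{B} are strict on $[t_0,t_1]$ for every $t_1<t^*(q)$. Both properties persist under small
changes of $q$, so $t^*$ is continuous on $\mathcal D$. The claim also shows that $t^*(q)=t_0$ for
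$q\in\pp\mathcal D$. Hence $q\mapsto P(t^*(q))$ is a continuous retraction of $\mathcal D$ onto
$\pp\mathcal D$. This contradicts Brouwer's theorem.
\end{proof}

\section{Properties of the solution $u$}\label{sec-end}

Let $u,\mu,\xi$ be given by Proposition \ref{shoot}. Then \eqref{rates} follows from \eqref{B} and
$\mu_0\sim\mu_*$. The constant $K$ depends only on $\gamma,D_0,D_1$ and the fixed test functions, so
$u=Q+O(t^{-\kappa/2})$. This gives \eqref{norm}, since $\|Q\|_\infty=15^{3/4}\mu^{-3/2}$. It also
gives \eqref{form}, since by \eqref{cut} and \eqref{small} the cut-off changes $Q$ by
$O(t^{-\kappa/2})$.

At time $t_0$ the functions $\omega_j(y)$ are supported in $\{|x-\xi|\le C\mu\}$. On this set the
cut-off in \eqref{data} equals $1$ and $Q\gtrsim\mu^{-3/2}$, whereas
$\sum_j|\alpha_j|=o(1)\mu^{-3/2}$. As $\Psi_0>0$, it follows that $u(\cdot,t_0)>0$ on $\R^5$. The
maximum principle then gives $u>0$.

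Since $|\xi(t_0)|\le1$, only the term $\Psi_0(x,t_0)$ of \eqref{data} survives for
$|x|>4t_0^{1/2}$. This is \eqref{tail}. If $D_0=D_1$, then for such $x$,
\[
\la x\ra^\gamma u(x,t_0)=D_0(4\pi t_0)^{-\frac52}\int_{\R^5}e^{-\frac{|x'|^2}{4t_0}}
\frac{\la x\ra^\gamma}{\la x-x'\ra^\gamma}\,dx' .
\]
The quotient is at most $2^{\gamma/2}\la x'\ra^\gamma$ and tends to $1$ as $|x|\to\infty$. By
dominated convergence the limit is $D_0$. Theorem \ref{main} is proved. \qed

\end{document}
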